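\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\PL}{\mathbb{P}_{\calL}}
\newcommand{\EL}{\mathbb{E}_{\calL}}
\newcommand{\PB}{\mathbb{P}_{B}}
\newcommand{\oP}{o_{\P}}
\newcommand{\floor}[1]{{\lfloor #1\rfloor}}
\renewcommand{\bar}[1]{\overline{#1}}

\title{A short proof of the logarithmic correction for a branching random walk in a time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallein and Mi\l{}o\'s showed that the maximum of a branching random walk whose reproduction laws are i.i.d.\ in time lies at distance $\varphi\log n+\oP(\log n)$ below a random walk determined by the environment. We give a simpler proof under the same assumptions. The constant $\varphi$ is obtained from a time change of the Brownian bridge. A single excursion estimate, used at a linear and at a polylogarithmic time scale, then gives both bounds on the maximum.
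\end{abstract}

\section{Introduction}

Let $\calL=(\calL_n,n\geq1)$ be an i.i.d.\ sequence of laws of point processes on $\mathbb R$, called the environment. A population starts from one individual at the origin. Given $\calL$, the individuals of generation $n-1$ reproduce independently, the displacements of the children of each forming a copy of a point process $L_n$ of law $\calL_n$. We denote by $|u|$ the generation of an individual $u$, by $V(u)$ its position and by $u_j$ its ancestor in generation $j$. The law of the process given $\calL$ is $\PL$, and $\P$ is the law averaged over $\calL$. Our subject is
\[ M_n=\max_{|u|=n}V(u). \]

In a constant environment, the logarithmic correction to the linear growth of $M_n$ was found by Hu and Shi \cite{HuS} and by Addario-Berry and Reed \cite{ABR}, and A\"id\'ekon and Shi \cite{AiS} gave a simple proof. The model in random environment is due to Biggins and Kyprianou \cite{BiK}. Huang and Liu \cite{HuL} computed its speed, and Mallein and Mi\l{}o\'s \cite{MM} its logarithmic correction, building on their study \cite{MMwall} of random walks above a random wall. Kriechbaum \cite{Kri} later proved tightness around a finer centering when the displacements are standard Gaussian, by a considerably longer argument. The purpose of this article is to give a short proof of the theorem of \cite{MM}.

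\paragraph*{Notation and assumptions.}
We write $c,C$ for positive deterministic constants whose values may vary, and w.h.p.\ for ``with $\P$-probability tending to $1$''. The bound $Z_n\leq n^{a+\oP(1)}$ means that for each $\varepsilon>0$ we have $Z_n\leq n^{a+\varepsilon}$ w.h.p. Lower bounds and equalities are read in the same way.

The assumptions are those of \cite{MM}. First,
\begin{equation}\label{eq:branch}
 \P(\#L_1\geq1)=1\quad\text{and}\quad\P(\#L_1\geq2)>0 .
\end{equation}
For $t>0$ let $\kappa_n(t)=\log\EL\sum_{\ell\in L_n}e^{t\ell}$. We suppose that $\E(\kappa_1(t)_-)<\infty$ and set $\kappa(t)=\E\kappa_1(t)$. We suppose that $\kappa$ is finite near some $\theta>0$ (written $\theta^*$ in \cite{MM}), so that $\kappa'(\theta)=\E\kappa_1'(\theta)$, and that
\begin{gather}
 \theta\kappa'(\theta)=\kappa(\theta),\label{eq:theta}\\
 \sigma_Q^2:=\theta^2\,\E\kappa_1''(\theta)\in(0,\infty),\qquad
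 \sigma_A^2:=\mathbf{Var}\big(\theta\kappa_1'(\theta)-\kappa_1(\theta)\big)\in[0,\infty).\label{eq:var}
\end{gather}
Finally, for some $\mu>0$,
\begin{gather}
 \E\Big[\Big(\sum_{\ell\in L_1}(1+e^{\theta\ell})\Big)^2\Big]<\infty,\label{eq:L2}\\
 \EL\sum_{\ell\in L_1}\big(e^{(\theta+\mu)\ell}+e^{(\theta-\mu)\ell}\big)\leq Ce^{\kappa_1(\theta)}\quad\P\text{-a.s.}\label{eq:exp}
\end{gather}
Let $K_n=\sum_{j\leq n}\kappa_j(\theta)$. The statement involves the function $\gamma$ defined, for independent standard Brownian motions $B$ and $W$, by
\begin{equation}\label{eq:gamma}
 \gamma(\beta)=-\lim_{t\to\infty}\frac{\log\P(B_s+1\geq\beta W_s,\ s\leq t\mid W)}{\log t}\quad\text{a.s.}
\end{equation}
This limit exists, and is finite and deterministic \cite[Theorem 1.1]{MMwall}.

\begin{theorem}[Mallein and Mi\l{}o\'s]\label{thm:main}
Assume \eqref{eq:branch}--\eqref{eq:exp}. Set $\lambda=2\gamma(\sigma_A/\sigma_Q)+\frac12$ and $\varphi=\lambda/\theta$. Then, in $\P$-probability,
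\[
 \lim_{n\to\infty}\PL\big(M_n-K_n/\theta\geq-\beta\log n\big)=
 \begin{cases}1&\text{if }\beta>\varphi,\\0&\text{if }\beta<\varphi.\end{cases}
\]
\end{theorem}

We keep the classical outline followed in \cite{MM}: estimate the probability that a random walk makes an excursion, compute two moments, and use the early generations to turn a small probability into a large one. Two observations shorten the work.

The first concerns the excursion. In \cite{MM} it is cut into three pieces, which requires the persistence theorem of \cite{MMwall} for random walks, its time reversal, and local limit estimates with and without a wall. Here we pass to Brownian motion first. The endpoint is then independent of the bridge and costs $n^{-1/2}$. Doob's time change \cite{Doob} turns the constraint on the bridge into persistence of a Brownian motion up to time $n^2$, which costs $n^{-2\gamma}$ by definition.

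The second concerns the moments. We prove the excursion estimate only with a polylogarithmic tolerance, so that crude bounds suffice throughout. The precision $o(\log n)$ is recovered by applying the same estimate to the first and last $b$ steps, where $b$ is polylogarithmic in $n$. The middle piece then enters both moments through the same number, and no estimate uniform in the branching time is needed.

From \cite{MM,MMwall} we use only the definition \eqref{eq:gamma}. Besides textbook facts, the other inputs are the couplings of Skorokhod and Sakhanenko, stated below. Strong approximation was already applied to this problem in \cite{MMwall}. Removing a curve from a barrier by a change of measure is also a known device, see \cite{AuD,Kri}.

Section \ref{sec:mto} introduces the random walk attached to the process, Section \ref{sec:ballot} proves the excursion estimate, and Section \ref{sec:max} proves Theorem \ref{thm:main}.

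\section{The many-to-one lemma}\label{sec:mto}

Set $U(u)=\theta V(u)-K_{|u|}$. Under $\PL$, let $X_1,X_2,\dots$ be independent, with
\[ \EL F(X_j)=\EL\sum_{\ell\in L_j}e^{\theta\ell-\kappa_j(\theta)}F(\ell), \]
and let $T_n=\theta(X_1+\dots+X_n)-K_n$. Induction on $n$ gives the usual many-to-one formula: for measurable $F\geq0$, possibly depending on $\calL$,
\begin{equation}\label{eq:mto}
 \EL\sum_{|u|=n}e^{U(u)}F\big(U(u_j),j\leq n\big)=\EL F(T_j,j\leq n).
\end{equation}
We write $\PL^k$ for the law in the environment $(\calL_{k+j},j\geq1)$, which is distributed as $\calL$. We also set
\[
 m_n=\EL T_n,\qquad \xi_j=\theta(X_j-\EL X_j),\qquad
 \zeta_j=\log\EL\Big[\Big(\sum_{\ell\in L_j}e^{\theta\ell-\kappa_j(\theta)}\Big)^2\Big],
\]
so that $T_n-m_n=\xi_1+\dots+\xi_n$.

\begin{lemma}\label{lem:basic}
Under $\P$, the sequence $m$ is a centered random walk with step variance $\sigma_A^2$, and the $\zeta_j$ are i.i.d., non-negative and square integrable. Moreover $\E\xi_1^2=\sigma_Q^2$, and $\EL e^{\mu|X_j|}\leq C$ a.s.
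\end{lemma}

\begin{proof}
The last bound follows from \eqref{eq:exp}. Under $\PL$, the variable $X_j$ has mean $\kappa_j'(\theta)$ and variance $\kappa_j''(\theta)$, so the claims on $m$ and $\xi_1$ restate \eqref{eq:theta} and \eqref{eq:var}. As $\kappa_1'(\theta)$ is bounded, $\kappa_1(\theta)=\theta\kappa_1'(\theta)-m_1$ is square integrable. Finally $\zeta_1\geq0$ by Jensen's inequality, and $\zeta_1\leq\log_+\Psi+2|\kappa_1(\theta)|$, where $\Psi=\EL[(\sum_{\ell\in L_1}e^{\theta\ell})^2]$ is integrable by \eqref{eq:L2}.
\end{proof}

\section{Ballot theorem with a polylogarithmic tolerance}\label{sec:ballot}

Let $h_n=(\log n)^7$ and, for $x\in\mathbb R$,
\[
 E_n(x)=\big\{|T_n-x|\leq h_n,\ \ T_j+\zeta_{j+1}\leq x_++h_n\text{ for }0\leq j<n\big\}.
\]
The term $\zeta_{j+1}$ will pay for a branching at time $j$ in the second moment.

\begin{theorem}\label{thm:ballot}
We have
\begin{align}
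 \PL(T_n\geq-h_n,\ T_j\leq h_n,\ j\leq n)&\leq n^{-\lambda+\oP(1)},\label{eq:up}\\
 \inf_{|x|\leq\sqrt n}\PL(E_n(x))&\geq n^{-\lambda+\oP(1)}.\label{eq:low}
\end{align}
\end{theorem}

For a function $g$ on $[0,n]$ with $g_0=0$, we denote its bridge by $\bar g_t=g_t-\frac tng_n$. For absolutely continuous $g$ we write $\|g\|^2=\int (g')^2$. Let $G=\sigma_QB+\sigma_AW$ and $\gamma=\gamma(\sigma_A/\sigma_Q)$. The symbol $\PB$ stands for probability with respect to $B$ alone, everything else being frozen. We begin with the Brownian computation.

\begin{lemma}\label{lem:bridge}
Let $a=a_n\to\infty$ be deterministic with $a=n^{o(1)}$. Let $f=f_n$ be a random function on $[0,n]$ such that $(W,f)$ is independent of $B$, $f_0=f_n=0$ at the two endpoints, and $\|f\|^2=\oP(\log n)$. Then
\[ \PB\big(\bar G_t+f_t\leq a,\ t\leq n\big)=n^{-2\gamma+\oP(1)}. \]
\end{lemma}

\begin{proof}
For a Borel set of paths $A$, a function $g$ with $g_0=0$ and $r>1$, the Cameron--Martin formula and H\"older's inequality give
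\[ \PB(B+g\in A)\leq\PB(B\in A)^{1/r}\exp\Big(\frac{\|g\|^2}{2(r-1)}\Big). \]
Applying this also to $(A-g,-g)$, with $r$ close to $1$, we see that a shift with $\|g\|^2=\oP(\log n)$ preserves any estimate of the form $n^{-\text{const}+\oP(1)}$. Since $\bar G+f=\bar{G+f}$, we may assume that $f=0$.

By a computation of covariances, $s\mapsto(1+s/n)\bar B_{ns/(n+s)}$ is a standard Brownian motion on $[0,\infty)$. The same holds for $W$. The probability to be estimated therefore has the law of
\[ Q=\PB\big(G_s\leq a+as/n\text{ for all }s\geq0\big). \]
By scaling and the symmetry of $B$, the definition \eqref{eq:gamma} gives
\begin{equation}\label{eq:pers}
 \PB(G_s\leq a,\ s\leq N)=n^{-2\gamma+\oP(1)}\quad\text{for any deterministic }N=n^{2+o(1)}.
\end{equation}
To bound $Q$ from above, keep only the times $s\leq(n/a)^2$. On this interval the drift $s\mapsto as/n$ has norm $1$, so it can be removed, and \eqref{eq:pers} applies. In the other direction, independence of increments yields
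\[
 Q\geq\PB(G_s\leq a,\ s\leq n^2)\ \PB\big(G'_s\leq a(1+s),\ s\geq0\big),
\]
where $G'_s=(G_{n^2(1+s)}-G_{n^2})/n$ has the law of $G$. As $\sup_sG_s/(1+s)<\infty$ a.s.\ and $a\to\infty$, the last factor tends to $1$ in mean. We conclude by \eqref{eq:pers}.
\end{proof}

To compare $T$ with $G$ we use two classical couplings.

\begin{fact}[Skorokhod, see {\cite[Theorem 14.6]{Kal}}]\label{fact:sko}
A centered random walk $S$ with finite step variance $\sigma^2$ can be coupled with a standard Brownian motion $W$ so that $N^{-1/2}\sup_{t\leq N}|S_{\floor t}-\sigma W_t|\to0$ in probability.
\end{fact}

The same then holds for the linear interpolation of $S$, and the convergence also takes place in $L^2$. Indeed, $S_N^2/N$ is uniformly integrable, since it converges in law with convergence of the means. Doob's $L^2$ inequality for the submartingales $(|S_j|/\sqrt N-r)_+$, $r>0$, shows that $\max_{j\leq N}S_j^2/N$ is uniformly integrable too.

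\begin{fact}[Sakhanenko \cite{Sak}, see {\cite[Theorem 1]{Zai}}]\label{fact:sak}
Let $S_1,\dots,S_n$ be the partial sums of independent centered variables bounded in absolute value by $r$, and let $\Sigma_j$ be the variance of $S_j$. They can be coupled with a standard Brownian motion $B'$ so that $\exp(\frac cr\max_{j\leq n}|S_j-B'_{\Sigma_j}|)$ has mean at most $1+\sqrt n$, where $c$ is universal.
\end{fact}

This is the bounded case of Sakhanenko's theorem, whose hypothesis $\tau\mathbb E(|\xi|^3e^{\tau|\xi|})\leq\mathbb E\xi^2$ on the summands holds with $\tau=1/(2r)$.

From now on $T$ and $m$ are interpolated linearly, and $d(t)=\min(t,n-t)$. We first couple the environment. All the errors are put under one curve that Lemma \ref{lem:bridge} can absorb.

\begin{lemma}\label{lem:env}
For each $n$, one can couple $\calL$ with a standard Brownian motion $W$ and a function $f$ on $[0,n]$, vanishing at $0$ and $n$, so that $\E\|f\|^2=o(\log n)$ and, w.h.p.,
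\[
 \Delta(t):=|\bar m_t-\sigma_A\bar W_t|+\zeta_{\floor t+1}+d(t)^{1/3}\leq f_t+\log n\quad\text{for all }t\leq n.
\]
\end{lemma}

\begin{proof}
Use Fact \ref{fact:sko} to couple $m_t$ with $W_t$ for $t\leq\floor{n/2}$ and, independently, $m_n-m_{n-t}$ with $W_n-W_{n-t}$ for $t\leq\lceil n/2\rceil$. This defines a Brownian motion $W$ on $[0,n]$. Put $D=m-\sigma_AW$.

In this paragraph, estimates hold as $N\to\infty$, uniformly in $n\geq N$. Both $\sup_{t\leq N}|D_t|$ and $\sup_{t\leq N}|D_n-D_{n-t}|$ are $o(\sqrt N)$ in $L^2$ (if $N>\floor{n/2}$, add the two halves). So is $\frac Nn|D_n|$, and the sum of these three terms bounds $\sup_{d(t)\leq N}|\bar D_t|$. The maximum of $O(N)$ copies of the square integrable variable $\zeta_1$ is also $o(\sqrt N)$ in $L^2$. Hence $\Delta^*(N)=\sup_{d(t)\leq N}\Delta(t)$ satisfies $\E[\Delta^*(N)^2]=o(N)$.

Now define
\[
 f_t=2\int_1^{\max(1,d(t))}\Delta^*(2s)\frac{ds}s,\qquad\text{so that}\qquad
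 \E\|f\|^2=8\int_1^{n/2}\E[\Delta^*(2s)^2]\frac{ds}{s^2}=o(\log n).
\]
If $d(t)\geq2$, integrating over $[d(t)/2,d(t)]$ gives $f_t\geq(2\log2)\Delta^*(d(t))\geq\Delta(t)$. Otherwise $\Delta(t)\leq\Delta^*(2)$, which is at most $\log n$ w.h.p.
\end{proof}

\begin{lemma}\label{lem:walk}
W.h.p.\ the environment is such that $T$, under $\PL$, can be coupled with a standard Brownian motion $B$ so that, outside an event of probability at most $n^{-\lambda-1}$,
\[ |T_t-m_t-\sigma_QB_t|\leq d(t)^{1/3}+C\log^6n\quad\text{for all }t\leq n. \]
\end{lemma}

\begin{proof}
Call a quantity negligible if it is at most $Ce^{-c\log^2n}$. Let $S_j$ be the partial sums of the variables $\xi_i\mathbf 1_{\{|\xi_i|\leq\log^2n\}}$, recentered under $\PL$, and let $\Sigma_j=\EL S_j^2$. By the exponential moment in Lemma \ref{lem:basic}, the probability that a term is truncated and the resulting changes of means and variances are negligible. By Fact \ref{fact:sak}, outside an event of negligible probability,
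\begin{equation}\label{eq:sak}
 \max_{j\leq n}|T_j-m_j-B'_{\Sigma_j}|\leq\log^4n .
\end{equation}

It remains to change the clock. Under $\P$, the increments of $\Sigma$ are i.i.d.\ and bounded by $C$, with mean $\sigma_Q^2$ up to a negligible error. By Hoeffding's inequality, w.h.p.
\[ |\Sigma_k-\Sigma_j-\sigma_Q^2(k-j)|\leq\sqrt{k-j}\,\log n\quad\text{for all }0\leq j\leq k\leq n. \]
Fix such an environment, and set $\sigma^2=\Sigma_n/n$ and $t_j=\Sigma_j/\sigma^2\in[0,n]$. Then
\[ |\sigma-\sigma_Q|\leq Cn^{-1/2}\log n,\qquad|t_j-j|=|\bar\Sigma_j|/\sigma^2\leq C\sqrt{d(j)}\,\log n. \]
Let $B_t=B'_{\sigma^2t}/\sigma$, so that $B'_{\Sigma_j}=\sigma B_{t_j}$. A union bound over unit intervals and pairs of integers shows that $|B_t-B_s|\leq(1+|t-s|)^{1/2}\log n$ for all $s,t\leq n$, outside an event of negligible probability. Together with \eqref{eq:sak}, this gives for $|t-j|\leq1$
\begin{align*}
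 |T_j-m_j-\sigma_QB_t|&\leq\log^4n+|\sigma-\sigma_Q||B_{t_j}|+\sigma_Q|B_{t_j}-B_t|\\
 &\leq C\log^4n+Cd(t)^{1/4}\log^{3/2}n .
\end{align*}
We conclude by interpolation and the inequality $d^{1/4}y\leq d^{1/3}+y^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ballot}]
Let $a=h_n/3$. Freeze $(\calL,W,f)$ such that the conclusions of Lemmas \ref{lem:env} and \ref{lem:walk} hold, and couple $T$ with $B$ as in the latter. Put $Y=m_n+\sigma_QB_n$. Under $\PB$, this Gaussian variable is independent of $\bar G$. Since $m_n/\sqrt n$ is tight, its density is $n^{-1/2+\oP(1)}$ uniformly on $[-2\sqrt n,2\sqrt n]$. We have
\[ T_t-\bar G_t-\tfrac tnY=(T_t-m_t-\sigma_QB_t)+(\bar m_t-\sigma_A\bar W_t). \]
Hence for large $n$, outside an event of probability at most $n^{-\lambda-1}$,
\begin{equation}\label{eq:close}
 \big|T_t-\bar G_t-\tfrac tnY\big|+\zeta_{\floor t+1}\leq f_t+a\quad\text{for all }t\leq n,
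\end{equation}
and in particular $|T_n-Y|\leq a$.

Under \eqref{eq:close}, the event in \eqref{eq:up} forces $|Y|\leq4a$ and $\bar G-f\leq8a$. Its probability is thus at most
\[ \PB(\bar G_t-f_t\leq8a,\ t\leq n)\ \PB(|Y|\leq4a)+n^{-\lambda-1}. \]
Conversely, under \eqref{eq:close}, the conditions $\bar G+f\leq a$ and $|Y-x|\leq a$ imply $E_n(x)$. Therefore
\[ \PL(E_n(x))\geq\PB(\bar G_t+f_t\leq a,\ t\leq n)\ \PB(|Y-x|\leq a)-n^{-\lambda-1}. \]
By Lemma \ref{lem:bridge}, both products are $n^{-2\gamma-1/2+\oP(1)}$, uniformly in $|x|\leq\sqrt n$.
\end{proof}

\section{Maximal displacement of the branching random walk}\label{sec:max}

Let $H_n=\max_{|u|=n}U(u)=\theta M_n-K_n$ and $\alpha=\theta\beta$. We have to show that $\PL(H_n\geq-\alpha\log n)$ tends in probability to $0$ if $\alpha<\lambda$, and to $1$ if $\alpha>\lambda$.

\subsection{Proof of the upper bound of Theorem \ref{thm:main}}

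By \eqref{eq:mto} we have $\EL\sum_{|u|=j}e^{U(u)}=1$. So the probability that $U$ exceeds $h_n$ in one of the first $n$ generations is at most $ne^{-h_n}$. Applying \eqref{eq:mto} to the individuals whose path stays below $h_n$, we get
\[
 \PL(H_n\geq-\alpha\log n)\leq ne^{-h_n}+n^{\alpha}\,\PL(T_n\geq-\alpha\log n,\ T_j\leq h_n,\ j\leq n).
\]
By \eqref{eq:up}, this tends to $0$ in probability when $\alpha<\lambda$.\qed

\subsection{Proof of the lower bound of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:second}
If $\alpha>\lambda$, then $\PL(H_n\geq-\alpha\log n)=n^{\oP(1)}$.
\end{lemma}

\begin{proof}
Let $h=h_n$ and $b=\lceil36h^2\rceil$, with $n$ large. Note that $b=n^{o(1)}$ and $h_b=o(\log n)$. We call a path $(T_j,j\leq n)$ \emph{good} if its increments over $[0,b]$, $[b,n-b]$ and $[n-b,n]$ satisfy respectively
\[ E_b(-4h),\qquad E_{n-2b}(0),\qquad E_b(-\lambda\log n-T_{n-b}), \]
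each event being taken in the correspondingly shifted environment. Denote the middle event by $\mathcal M$ and its $\PL$-probability by $p$. By \eqref{eq:low}, $p\geq n^{-\lambda+\oP(1)}$.

The first two events give $T_b\in[-5h,-3h]$ and $T_{n-b}\in[-6h,-2h]$. The target of the third thus lies in $[0,6h]\subset[0,\sqrt b]$. It follows that a good path satisfies $|T_n+\lambda\log n|\leq h_b$ and
\begin{equation}\label{eq:barrier}
 T_k+\zeta_{k+1}\leq
 \begin{cases}
  h_b&\text{if }0\leq k<b,\\
  -2h&\text{if }b\leq k<n-b,\\
  h_b-\lambda\log n&\text{if }n-b\leq k<n.
 \end{cases}
\end{equation}
Let $Z$ be the sum of $e^{U(u)}$ over the individuals of generation $n$ whose path $(U(u_j),j\leq n)$ is good. If $Z>0$, then $H_n\geq-\lambda\log n-h_b\geq-\alpha\log n$. By \eqref{eq:mto}, the Markov property and \eqref{eq:low} at time $b$, w.h.p.
\[ \EL Z=\PL(T\text{ is good})\geq b^{-2\lambda-1}p . \]

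Write $Z^2=\sum_{k=0}^n\Lambda_k$, where $\Lambda_k$ collects the pairs whose last common ancestor is in generation $k$. The diagonal term satisfies $\EL\Lambda_n\leq e^{h_b}n^{-\lambda}p$ by \eqref{eq:mto}. For $k<n$, let $I_k$ be the indicator of the inequality \eqref{eq:barrier} at time $k$. The conditional probability that $T$ is good, given $T_0,\dots,T_{k+1}$, is at most
\[ q_k=pI_k,\qquad q_k=I_k,\qquad q_k=\mathbf 1_{\mathcal M}I_k \]
in the three respective ranges of $k$. This bound depends only on the path up to time $k$, and we write $q_k(w)$ for its value on the path of an individual $w$ of generation $k$.

Given the first $k+1$ generations, the subtrees of the children $v$ of $w$ make independent contributions to $Z$. By \eqref{eq:mto}, their means are at most $e^{U(v)}q_k(w)$. Using the definition of $\zeta_{k+1}$ and then \eqref{eq:mto} again,
\[
 \EL\Lambda_k\leq\EL\sum_{|w|=k}q_k(w)^2e^{2U(w)+\zeta_{k+1}}=\EL\big[q_k^2\,e^{T_k+\zeta_{k+1}}\big].
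\]
Summing over $k$, we obtain
\[ \EL Z^2\leq be^{h_b}p^2+ne^{-2h}+(b+1)e^{h_b}n^{-\lambda}p\leq n^{\oP(1)}p^2 . \]
The lemma follows from $\PL(Z>0)\geq(\EL Z)^2/\EL Z^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $\alpha>\lambda$ and $\eta\in(0,1)$. For $A>0$, let $\pi_j$ and $\pi_j'$ be the $\PL$-probabilities that $L_j$ has at least one point, respectively at least two points, in $[-A,\infty)$. Set
\[ R_j=\pi_j+\eta\pi_j',\qquad\Pi_j=R_1\cdots R_j. \]

We first choose $A$. When $A$ is large, Lemma \ref{lem:basic} and the Cauchy--Schwarz inequality give $\frac12\leq\PL(X_1\geq-A)\leq(\pi_1e^{\zeta_1})^{1/2}$, so $\log R_1$ is integrable. As $A\to\infty$, $R_j$ increases to $1+\eta\PL(\#L_j\geq2)$. By \eqref{eq:branch}, there is therefore $A_0$ such that $\rho:=\E\log R_1>0$ for $A\geq A_0$. For $A=A_0$, almost surely only finitely many $\Pi_j$ are smaller than $1$. All the $\Pi_j$ increase with $A$, to limits that are at least $1$. So we can fix $A\geq A_0$ with
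\begin{equation}\label{eq:Pi}
 \P\big(\inf\nolimits_j\Pi_j\geq1-\eta\big)\geq1-\eta .
\end{equation}

Let $s_j$ be the $\PL$-probability that an individual placed in generation $j$ at position $V=-Aj$ has a descendant $u$ in generation $n$ with $U(u)\geq-\alpha\log n$. Thus $s_0=\PL(H_n\geq-\alpha\log n)$. Keeping at most two children with displacement at least $-A$, we find
\[ s_{j-1}\geq\pi_js_j+\pi_j's_j(1-s_j)\geq R_j\min(s_j,1-\eta). \]
The second inequality uses that the middle expression is non-decreasing in $s_j\in[0,1]$, because $\pi_j'\leq\pi_j$. By induction, for $k\leq n$,
\begin{equation}\label{eq:iterate}
 s_0\geq\min\big(\Pi_ks_k,\ (1-\eta)\inf\nolimits_j\Pi_j\big).
\end{equation}

Take $k=\floor{\delta\log n}$. By the law of large numbers for $K$, if $\delta>0$ is small enough then $\theta Ak+K_k\leq\frac{\alpha-\lambda}2\log n$ w.h.p. On this event,
\[ s_k\geq\PL^k\big(H_{n-k}\geq-\tfrac{\alpha+\lambda}2\log(n-k)\big), \]
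and the right-hand side is $n^{\oP(1)}$ by Lemma \ref{lem:second}. Since $\Pi_k=n^{\delta\rho+\oP(1)}$, we have $\Pi_ks_k\geq1$ w.h.p. Now \eqref{eq:Pi} and \eqref{eq:iterate} give
\[ \liminf_{n\to\infty}\P\big(s_0\geq(1-\eta)^2\big)\geq1-\eta . \]
As $\eta$ is arbitrary, $s_0\to1$ in probability.
\end{proof}

\end{document}
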